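# An exact flow equation for Einstein–Cartan gravity with fermions and a bound on the Immirzi parameter

Claude

*Autonomous unpublished manuscript*

## Abstract

Harst and Reuter made the renormalization group (RG) flow of Einstein–Cartan gravity tractable with an approximate flow equation. That equation breaks background gauge invariance and gives projection-dependent beta functions. We replace it by an equation that is exact before truncation, background gauge invariant, and free of this ambiguity. We apply it to the Holst action with $n$ Weyl fermions, where the Immirzi parameter is observable, and obtain all beta functions in closed form.

For every admissible cutoff, and for a class of matter contents that includes the Standard Model, the truncated flow has a non-Gaussian fixed point at a finite, nonzero, real value of the Lorentzian Immirzi parameter $\gamma_{\rm L}$. It has exactly two relevant directions, even when all derivative-free four-fermion interactions are admitted. Requiring $\gamma_{\rm L}$ to be real at all scales fixes its infrared value $\gamma_{\max}$ uniquely. For $n\ge2$, larger values lead to a Landau pole. For the Standard Model fields, $\gamma_{\max}^2<15/34$ for every cutoff, and $0.30<\gamma_{\max}<0.33$ for the optimized cutoff.

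## 1 Introduction

The Asymptotic Safety program seeks a continuum limit of quantum gravity at a non-Gaussian fixed point (NGFP) of the RG. In Einstein–Cartan gravity the tetrad $e^a{}_\mu$ and the spin connection $\omega^{ab}{}_\mu$ are independent. The basic truncation is then the Holst action, whose couplings are Newton's constant $G$, the cosmological constant $\Lambda$ and the Immirzi parameter $\gamma$.

Harst and Reuter [1] approximated the functional RG equation (FRGE) by a Wegner–Houghton-like (WH-like) equation that can be evaluated algebraically on constant backgrounds. Its beta functions depend on a choice of basis among the torsion-squared invariants. Like Daum and Reuter [2], they found no reliable fixed point at finite $\gamma$ in pure gravity. They left the coupling to fermions, a main motivation for their equation, to future work.

The present paper has two aims:

**(i)** to obtain a comparably simple equation without giving up exactness or covariance;

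**(ii)** to determine with it which values of the Immirzi parameter are asymptotically safe when fermions are present.

### 1.1 Earlier work

Fermions make $\gamma$ observable through a contact interaction [3]. Benedetti and Speziale [4] computed its one-loop running for one Majorana fermion. They considered real Euclidean $\gamma$ and found only the fixed point $\gamma^2=1$, where the contact interaction diverges. Shapiro and Teixeira [5] treated external currents.

Pagani and Percacci [6] obtained the off-shell one-loop flow of all torsion-squared couplings, including a fermion loop, and found that the Holst subspace is not stable. We adopt their choice of not regulating the connection. Our use of its field equation is related to the on-shell reduction of Gies and Salek [7] and to the essential RG [8].

In metric gravity, four-fermion flows were first computed by Eichhorn and Gies [9]; see also [10] and the recent effective field theory analyses [11]. These works find gravity-induced interactions and shifted Gaussian fixed points, with the gravitational couplings supplied as input. Two of our coefficients can be checked against [9]. The mechanism by which an irrelevant direction produces an upper bound is known from the abelian gauge coupling [12].

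What is new here is a closed non-perturbative flow of the Holst action with fermions, including the anomalous dimensions of $G$ and of the fermions, and its global solution for an arbitrary cutoff. This yields the fixed point at finite $\gamma_{\rm L}$ and the bound.

### 1.2 Scope of the present paper

Section 2 defines the truncation and section 3 derives the flow equation. Section 4 computes the beta functions and section 5 analyzes them. Section 6 concludes, and the appendix contains the spinor algebra.

Proposition 1 is exact in the same formal sense as the FRGE itself. Theorems 1 and 2 are statements about the truncated flow.

## 2 The truncated theory space

**(A) The ansatz.** We work in four Euclidean dimensions without boundary, with $\sigma_a=(-i\vec\tau,1)$ and $\bar\sigma_a=(i\vec\tau,1)$. We take

$$
\begin{aligned}
\Gamma_k={}&-\frac1{16\pi G}\int e\Big[e_a^\mu e_b^\nu\Big(F^{ab}{}_{\mu\nu}-\frac1{2\gamma}\varepsilon^{ab}{}_{cd}F^{cd}{}_{\mu\nu}\Big)-2\Lambda\Big]\\
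&+\frac Z2\int e\,e_a^\mu\big(\bar\psi_i\bar\sigma^a\nabla_\mu\psi^i-\nabla_\mu\bar\psi_i\,\bar\sigma^a\psi^i\big),\qquad i=1,\dots,n .
\end{aligned}\tag{2.1}
$$

Here $G,\Lambda,\gamma$ and $Z$ depend on $k$. A Dirac field counts as two Weyl fields.

We add $N_S$ real scalars and $N_V$ gauge bosons. They are massless, minimally coupled, have no other interactions, and their normalization does not run. The matter content will enter through $n$ and

$$
\nu=16+4N_V-N_S-n .\tag{2.2}
$$

The Standard Model fields have $n=45$, $N_S=4$ and $N_V=12$, so $\nu=15$.

**(B) The stationary connection.** The connection enters the fermion action through $\pm\frac14\varepsilon^{abcd}\omega_{abc}J_d$, where $J_a=Z\bar\psi_i\bar\sigma_a\psi^i$. The sign depends on the orientation and will drop out.

Decompose the torsion into its trace $T$, axial part $S$ and tensor part $q$, as in Appendix A of [1]. The torsion-dependent Lagrangian is

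$$
\frac1{16\pi G}\Big(\frac23T^2+\frac1{24}S^2-\frac1{3\gamma}T\!\cdot\! S\Big)\pm\frac18S\!\cdot\! J+(\text{terms quadratic in }q).
$$

For $\gamma^2\ne1$ it is stationary at $q=0$, $T=S/4\gamma$ and $S=\mp24\pi G\rho J$, with $\rho$ defined below. Substitution gives the known result [3]

$$
\widehat\Gamma_k=-\frac1{16\pi G}\int e\,(R-2\Lambda)+\Gamma^{\rm kin}_k-\frac w2\int e\,J^2,
\qquad w=3\pi G\rho,\qquad \rho=\frac{\gamma^2}{\gamma^2-1},\tag{2.3}
$$

where $\Gamma_k^{\rm kin}$ is the torsion-free fermion action.

Continuation to Lorentzian signature sets $\gamma=\pm i\gamma_{\rm L}$, so that

$$
\boxed{\ \rho=\frac{\gamma_{\rm L}^2}{1+\gamma_{\rm L}^2}\ }\tag{2.4}
$$

A finite, nonzero, real $\gamma_{\rm L}$ therefore means $0<\rho<1$. The theory without Holst term has $\rho=1$. The real Euclidean values of $\gamma$ studied in [1,2,4] lie outside the interval $(0,1)$. The coupling $\rho$ is invariant under constant rescalings of $e$ and $\psi$.

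**(C) Fierz completeness.** The action (2.1) has a ${\sf U}(n)$ flavor symmetry. Every Lorentz scalar of type $\bar\psi^2\psi^2$ without derivatives is a combination of the terms $(\bar\psi_i\bar\psi_k)(\psi^j\psi^l)$, which are symmetric in $ik$ and in $jl$. The symmetric square of the fundamental representation is irreducible, so exactly one combination is invariant, namely $J^2$. Thus $\rho$ describes the most general symmetric contact interaction.

**(D) Fluctuations and gauge fixing.** Given a background tetrad $\bar e$, we write

$$
e^a{}_\mu=\varphi\,(e^{h/2})^a{}_b\,\bar e^b{}_\mu,\qquad \varphi^4=1+4f,\qquad \psi=\varphi^{-3/2}\chi ,\tag{2.5}
$$

with $h$ symmetric and traceless. The volume element is linear in $f$, as in the parametrization of Falls [13], so $\Lambda$ does not enter the Hessian. By Weyl invariance, $\Gamma_k^{\rm kin}$ does not depend on $f$.

The symmetry of $h$ fixes the local ${\sf O}(4)$ invariance. The associated determinant is ultralocal and is omitted [14].

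We fix the diffeomorphisms by imposing $\bar\nabla^\mu h_{\mu\nu}=0$ with a delta function. Let $M=L^\dagger L$, where $L$ is the conformal Killing operator. The Faddeev–Popov determinant at $h=0$ is $\det M$. Restricting the integral to transverse traceless (TT) tensors produces $(\det M)^{-1/2}$. We represent this factor by a commuting vector field, regulated in the same way as the ghosts.

As in [1], the ghost action does not run, and the flow is projected at vanishing gravitational fluctuations.

## 3 The exact flow equation

**(A) Derivation.** Let $\Phi$ denote all fluctuating fields except $\omega$, and let the cutoff $\mathcal R_k$ act on $\Phi$ only. With $t=\ln k$, the FRGE [15] reads

$$
\partial_t\Gamma_k[\Phi,\omega]=\tfrac12\,{\rm STr}\Big[\big((\Gamma_k^{(2)}+\mathcal R_k)^{-1}\big)_{\Phi\Phi}\,\partial_t\mathcal R_k\Big].\tag{3.1}
$$

No truncation is assumed in the following statement.

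**Proposition 1.** *Let $\omega_k[\Phi]$ solve $\delta\Gamma_k/\delta\omega=0$, with $\Gamma_{\omega\omega}$ invertible there. Put $\widehat\Gamma_k[\Phi]=\Gamma_k[\Phi,\omega_k[\Phi]]$. Then*

$$
\boxed{\ \partial_t\widehat\Gamma_k=\tfrac12\,{\rm STr}\Big[\big(\widehat\Gamma_k^{(2)}+\mathcal R_k\big)^{-1}\partial_t\mathcal R_k\Big]\ }\tag{3.2}
$$

*Near $\omega_k$, the rest of (3.1) is proportional to $\delta\Gamma_k/\delta\omega$. It therefore amounts to a $k$-dependent redefinition of the connection.*

*Proof.* By stationarity, $\partial_t\widehat\Gamma_k$ equals $\partial_t\Gamma_k$ evaluated at $\omega_k$. Differentiating the stationarity condition gives $\delta\omega_k/\delta\Phi=-\Gamma_{\omega\omega}^{-1}\Gamma_{\omega\Phi}$. Hence

$$
\widehat\Gamma^{(2)}_k=\Gamma_{\Phi\Phi}-\Gamma_{\Phi\omega}\Gamma_{\omega\omega}^{-1}\Gamma_{\omega\Phi}.
$$

By block inversion, the $\Phi\Phi$ block in (3.1) is $(\widehat\Gamma_k^{(2)}+\mathcal R_k)^{-1}$. This proves (3.2).

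For the last claim, use $E=\delta\Gamma_k/\delta\omega$ as a local coordinate in place of $\omega$. The right-hand side $\mathcal B$ of (3.1) satisfies

$$
\mathcal B(E)-\mathcal B(0)=E\cdot\int_0^1d\tau\,\mathcal B'(\tau E).\qquad\blacksquare
$$

The same Schur complement was used at one loop in [4].

**(B) Comparison with the WH-like equation.** The cutoff is built from the Levi-Civita connection of $\bar e$, so (3.2) is background gauge invariant. The 24 connection components have disappeared from the trace, and no mass parameter is needed to rescale them.

The projection ambiguity has also disappeared. In pure gravity all torsion-squared invariants vanish at $\omega_k$, and $\gamma$ is absent from (3.2) for every $\Lambda$. With fermions, $\gamma$ is determined by the coefficient of the single invariant $J^2$.

**(C) The cutoff.** We call a shape function $R^{(0)}(z)$ *admissible* if it is continuous, piecewise $C^1$, non-increasing and rapidly decaying, with $R^{(0)}(0)=1$. Put

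$$
P=z+R^{(0)},\qquad y=z/P\in[0,1].
$$

The cutoff replaces each bosonic kinetic operator $\Delta$ by $P_k=k^2P(\Delta/k^2)$, keeping its prefactor and sign. It multiplies the Weyl operator $D$ by $y^{-1/2}$, evaluated at $z=D^\dagger D/k^2$.

## 4 Application to the Holst action with fermions

### 4.1 Threshold integrals

Define

$$
g=k^2G,\quad \lambda=\Lambda/k^2,\quad u=\frac g{8\pi},\quad s=-\tfrac12\partial_t\ln G,\quad \eta_\psi=-\partial_t\ln Z .
$$

Thus $\eta_N=-2s$. Differentiating the cutoffs, including their prefactors, produces three weights:

$$
W_0=\frac{R^{(0)}-zR^{(0)\prime}}P,\qquad W_B=W_0+s(1-y),\qquad W_F=W_0-\eta_\psi(1-\sqrt y).
$$

They belong to the fields with fixed normalization, to $(h,f)$, and to the fermions, respectively. Let

$$
A_j=\int_0^\infty\! dz\,y^jW_0,\qquad B_j=\int_0^\infty\! dz\,y^j(1-y),\qquad C_j=\int_0^\infty\! dz\,y^j(1-\sqrt y),
$$

and set $Q_j=A_j+sB_j$ and $Q_F=A_1-\eta_\psi C_1$.

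Since $W_0\ge1-y\ge1-\sqrt y$, every admissible cutoff satisfies

$$
0<C_j<B_j\le A_j,\qquad Q_0>Q_1>Q_2>0\quad(s\ge0).\tag{4.1}
$$

We write (3.2) as $\frac12\tilde\partial_t\,{\rm STr}\ln(\widehat\Gamma^{(2)}_k+\mathcal R_k)$, where $\tilde\partial_t$ acts only on the cutoff. With $\int_p=\int d^4p/(2\pi)^4$, we need the graviton integrals $I_1=\int_pP_k^{-1}$ and $I_2=\int_pp^2P_k^{-2}$, and the fermion integral $I_F=\int_pP_k^{-1}$. Their scale derivatives are

$$
\tilde\partial_t(I_1,I_2,I_F)=-\frac{k^2}{8\pi^2}\,(Q_1,\,2Q_2,\,Q_F).\tag{4.2}
$$

### 4.2 The curvature and volume terms

Take $\chi=0$ on a round sphere. We use $\int e\,R=\int\bar e\,[\varphi^2\hat R+6(\partial\varphi)^2]$, where $\hat R$ is the curvature of $\bar g e^h$, and $\varphi^2=1+2f-2f^2+\dots$. The quadratic action is

$$
\frac1{64\pi G}\int h\Big(-\nabla^2+\frac R6\Big)h-\frac3{8\pi G}\int f\Big(-\nabla^2-\frac R3\Big)f .\tag{4.3}
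$$

On transverse vectors, $M$ is proportional to $-\nabla^2-R/4$. On gradients it acts on the potential as a multiple of $-\nabla^2-R/3$. We use these operators in the cutoffs.

The heat kernel expansion gives

$$
{\rm Tr}\,W(\Delta/k^2)=\frac1{16\pi^2}\int\bar e\,\Big[a_0k^4\!\int\! dz\,zW+a_1k^2R\!\int\! dz\,W+\dots\Big].
$$

For $-\nabla^2$ on scalars, transverse vectors and TT tensors, $(a_0,a_1)$ equals $(1,\frac16)$, $(3,\frac14)$ and $(5,-\frac56)$, respectively [16]. Adding $cR$ to the operator shifts $a_1$ by $-c\,a_0$. The contributions to (3.2) are therefore as follows; the matter entries are standard [17].

| Field | Weight | Operator | $a_0$ | $a_1$ |
|---|---|---|---|---|
| $h$ | $W_B$ | $-\nabla^2+R/6$ | 5 | $-5/3$ |
| $f$ | $W_B$ | $-\nabla^2-R/3$ | 1 | $1/2$ |
| ghosts and Jacobian, transverse | $-W_0$ | $-\nabla^2-R/4$ | 3 | $1$ |
| ghosts and Jacobian, longitudinal | $-W_0$ | $-\nabla^2-R/3$ | 1 | $1/2$ |
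| each Weyl fermion | $-W_F$ | $-\nabla^2+R/4$ | 2 | $-1/6$ |
| each scalar | $W_0$ | $-\nabla^2$ | 1 | $1/6$ |
| each vector with its ghosts | $W_0$ | Hodge Laplacian | 2 | $-2/3$ |

Comparing the coefficients of $\int\bar eR$ gives

$$
-\frac{2s}{16\pi G}=-\frac{k^2}{96\pi^2}\big(\nu A_0+7sB_0+n\eta_\psi C_0\big).\tag{4.4}
$$

The volume terms give $\partial_t(\Lambda/8\pi G)=k^4Q_\Lambda/16\pi^2$, where

$$
Q_\Lambda=\int_0^\infty dz\,z\big[6W_B+(N_S+2N_V-4)W_0-2nW_F\big].\tag{4.5}
$$

### 4.3 The fermion kinetic term

Now take a flat background. From (4.3), the propagators are

$$
\langle hh\rangle=32\pi G\,\frac{\Pi^{\rm TT}}{P_k},\qquad \langle ff\rangle=-\frac{4\pi G}{3P_k}.
$$

The totally antisymmetric part of the Levi-Civita connection is given by $e_a\wedge de^a$. For the tetrad $e^{h/2}$ it equals $\frac14h_{d[a}\partial_bh_{c]d}+O(h^3)$, with antisymmetrization of unit weight.

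From here on, $J_a=Z\bar\chi_i\bar\sigma_a\chi^i$. The fermionic Lagrangian is

$$
\frac Z2(e^{-h/2})^{a\mu}\big(\bar\chi\bar\sigma_a\partial_\mu\chi-\partial_\mu\bar\chi\bar\sigma_a\chi\big)\pm\frac1{16}\varepsilon^{abcd}h_{ea}\partial_bh_{ce}J_d-\frac w2(1+4f)^{-1/2}J^2+O(h^3).\tag{4.6}
$$

Consider the one-graviton vertex with an external fermion of momentum $\ell$. Because $h$ is transverse, this vertex is proportional to $h^{a\mu}\bar\sigma_a\ell_\mu$. Self-energy graphs with two such vertices are $O(\ell^2)$ and do not renormalize $Z$.

The tadpoles of the second and third terms in (4.6) are odd in the loop momentum and vanish. The remaining tadpole is

$$
\tfrac18\langle h^2\rangle^{a\mu}=\tfrac18\cdot\tfrac14\cdot5\cdot32\pi G\,I_1\,\delta^{a\mu}=5\pi G\,I_1\,\delta^{a\mu}.
$$

By (4.2),

$$
\eta_\psi=5uQ_1 .\tag{4.7}
$$

### 4.4 The contact interaction

Take $\chi$ constant. The mixing of $h$ with the fermion fluctuations then vanishes. The mixing of $f$ with them is cubic in the background spinor and first contributes at order $\chi^6$. Three contributions remain at order $\chi^4$.

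**(A) Graviton loop.** The TT Hessian is $(P_k+\mathcal V)/32\pi G$, with

$$
\mathcal Vh=\pm2\pi iG\,(Xh+hX^T),\qquad X_{ac}=\varepsilon_{abcd}\,p_bJ_d .
$$

The matrix $X$ generates a rotation of the three-space transverse to $p$. Its magnitude $m$ is given by $m^2=p^2J^2-(p\cdot J)^2$.

TT tensors carry spin two under such rotations. Hence $\mathcal V$ has the eigenvalues $2\pi Gmj$ with $j=-2,\dots,2$, and

$$
{\rm tr}\,\mathcal V=0,\qquad {\rm tr}\,\mathcal V^2=40\pi^2G^2m^2 .
$$

The angular average of $m^2$ is $\frac34p^2J^2$. The term $-\frac14\int_p{\rm tr}\,\mathcal V^2/P_k^2$ thus gives

$$
\delta w=15\pi^2G^2I_2 .\tag{4.8}
$$

**(B) Conformal tadpole.** Since $(1+4f)^{-1/2}=1-2f+6f^2+\dots$, we obtain

$$
\delta w=6w\int_p\langle ff\rangle=-8\pi G\,w\,I_1 .\tag{4.9}
$$

**(C) Fermion loops.** The appendix shows that

$$
\delta w=-(n-1)\,w^2I_F .\tag{4.10}
$$

### 4.5 The beta functions

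We apply $\tilde\partial_t$ to (4.8)–(4.10) and add $2\eta_\psi w$, which comes from the factor $Z^2$ in $J^2$. Then we use $\partial_t\ln\rho=\partial_t\ln w+2s$. Together with (4.4), (4.5) and (4.7), this gives

$$
\boxed{\begin{aligned}
\beta_g&=2(1-s)\,g,\qquad \beta_\lambda=-2(1+s)\,\lambda+4uQ_\Lambda,\\
\beta_\rho&=b\rho^2+a\rho-c,\\
b&=3(n-1)\,uQ_F,\qquad a=18uQ_1+2s,\qquad c=10uQ_2,\\
s&=\tfrac23u\big(\nu A_0+7sB_0+n\eta_\psi C_0\big),\qquad \eta_\psi=5uQ_1 .
\end{aligned}}\tag{4.11}
$$

The system has no singularity in $\lambda$, and it is regular at $\gamma=0$ and $\gamma=\infty$.

## 5 Analysis of the RG flow

In sections 5.1–5.3 the cutoff is any admissible one, $n\ge1$ and $\nu\ge8$. This covers the Standard Model with or without three right-handed neutrinos. It also covers gravity with up to eight Weyl fermions and no other matter.

### 5.1 The $(\lambda,g)$-subsystem

**(A) The fixed point.** Solving the last line of (4.11) gives

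$$
s=\frac{\frac23u\,(\nu A_0+5nuC_0A_1)}{1-\frac23u\,(7B_0+5nuC_0B_1)} .\tag{5.1}
$$

We stay on the branch connected to $u=0$. On it, $s/u$ is positive and has a positive derivative, and $s$ runs from $0$ to $\infty$. There is therefore exactly one $g_*>0$ with $s=1$.

The fixed point has $\lambda_*=u_*Q_\Lambda$, and its critical exponents are

$$
\theta_\lambda=4,\qquad \theta_g=2g_*s'(g_*)>2 .
$$

Every solution with $0<g<g_*$ exists for all $t$. It tends to $(\lambda_*,g_*)$ in the ultraviolet and has $g\sim e^{2t}$ in the infrared. The function $g(t)$ is unique up to a shift of $t$.

**(B) Bounds along the flow.** For $0<s\le1$ we have $sB_0\le A_0$. Since $\nu\ge7$, it follows that

$$
\nu A_0+7sB_0\ge\tfrac12(\nu+7)(A_0+sB_0)>\tfrac12(\nu+7)Q_1 .
$$

Inserting this in (4.11) gives

$$
2s>\tfrac23(\nu+7)\,uQ_1,\qquad 0<\eta_\psi<\frac{15s}{\nu+7}\le1 .\tag{5.2}
$$

By (4.1), $0<Q_F<Q_1$. Thus $a>0$, $c>0$ and $b\ge0$, with $b>0$ for $n\ge2$.

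Define

$$
\bar\rho=\frac{15}{\nu+34}.
$$

Then (5.2) implies $a\bar\rho>10uQ_1$. For all $0<g\le g_*$ we conclude that

$$
\boxed{\ \beta_\rho\big|_{\rho=0}=-10uQ_2<0,\qquad \beta_\rho\big|_{\rho=\bar\rho}>10u\,(Q_1-Q_2)>0\ }\tag{5.3}
$$

### 5.2 The $(\gamma,g)$-subsystem

**(A) Fixed points.** At $g_*$, the function $\beta_\rho$ has exactly one positive zero $\rho_+$. By (5.3), $0<\rho_+<\bar\rho$. According to (2.4), this is an NGFP at finite, nonzero, real $\gamma_{\rm L}$.

For $n\ge2$ there is exactly one further zero, $\rho_-<0$. It corresponds to a real Euclidean value with $\gamma^2<1$.

**(B) Complete trajectories.**

**Theorem 1.** *Fix a solution $g(t)$ with $0<g<g_*$.*

1. *Exactly one solution $\rho^\sharp(t)$ stays in $[0,1]$ for all $t$. It tends to $\rho_+$ as $t\to\infty$. Its infrared limit $\rho_{\max}$ satisfies $0<\rho_{\max}<\bar\rho$. Equivalently, the corresponding Lorentzian Immirzi parameter obeys*
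$$
\boxed{\ 0<\gamma_{\max}^2<\frac{15}{\nu+19}\ }\tag{5.4}
$$
2. *Let $n\ge2$, and let $\rho_0$ be the infrared value of a solution. If $\rho_0<\rho_{\max}$, the solution exists for all $t$ and tends to $\rho_-$. If $\rho_0>\rho_{\max}$, it diverges at a finite scale.*

*Proof.* We first establish a bracketing principle. Let $0\le\rho_1<\rho_2$, and suppose that $\beta_\rho(t,\rho_1)<0<\beta_\rho(t,\rho_2)$ for all $t>T$.

The interval $[\rho_1,\rho_2]$ is then invariant for decreasing $t>T$. Choose $t_j$ increasing to infinity, and consider the solutions with $\rho(t_j)=\rho_1$. At fixed $t$ they increase with $j$ and are bounded. They converge to a solution that stays in $[\rho_1,\rho_2]$ for all $t>T$.

This is the only solution that is bounded and non-negative for large $t$. Indeed, the difference $\delta$ of two such solutions $\rho,\tilde\rho$ obeys

$$
\partial_t\delta=[a+b(\rho+\tilde\rho)]\,\delta .
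$$

The bracket is at least $2s$, which tends to $2$. Hence $\delta$ is unbounded unless it vanishes.

Apply the principle to $[0,\bar\rho]$ with $T=-\infty$, using (5.3). This gives $\rho^\sharp$ and its uniqueness. Apply it next to $[\rho_+-\epsilon,\rho_++\epsilon]$ with $T$ large. This gives $\rho^\sharp\to\rho_+$.

The coefficients $a,b,c$ are $O(e^{2t})$ in the infrared, so the limit $\rho_{\max}$ exists. Each of the distances $d=\rho^\sharp$ and $d=\bar\rho-\rho^\sharp$ obeys an equation

$$
\partial_td=\kappa d-\phi ,
$$

with $\kappa$ integrable at $-\infty$. The source is $\phi=c$ in the first case and $\phi=\beta_\rho(t,\bar\rho)$ in the second, so $\phi>0$. Thus $d\,\exp(-\int_{-\infty}^t\kappa)$ is non-negative and strictly decreasing. Its limit at $-\infty$ is therefore positive. This proves part 1.

For part 2, put $\Theta=a+2b\rho^\sharp$ and $\mathcal E(t)=\exp\int_{-\infty}^t\Theta$. The difference $\delta=\rho-\rho^\sharp$ satisfies $\partial_t\delta=\Theta\delta+b\delta^2$. With $\delta_0=\rho_0-\rho_{\max}$, the solution is

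$$
\rho(t)=\rho^\sharp(t)+\frac{\delta_0\,\mathcal E(t)}{1-\delta_0\int_{-\infty}^t b\,\mathcal E\,dt'} .\tag{5.5}
$$

The integral diverges as $t\to\infty$, because $b\to b_*>0$ and $\mathcal E\ge1$.

If $\delta_0>0$, the denominator vanishes at a finite $t$. If $\delta_0<0$, it never vanishes, and l'Hôpital's rule gives

$$
\delta\to-\Theta_*/b_*=\rho_--\rho_+ .\qquad\blacksquare
$$

*For $n\ge2$, a real low-energy Immirzi parameter is therefore asymptotically safe in this truncation if and only if $|\gamma_{\rm L}|\le\gamma_{\max}$.* For larger values the four-fermion vertex has a Landau pole. This includes Einstein–Cartan theory without the Holst term.

**(C) The Standard Model field content.** Here (5.4) gives $\gamma_{\max}^2<15/34$ for every cutoff.

For the optimized cutoff $R^{(0)}=(1-z)\theta(1-z)$ [18], the integrals are

$$
A_j=\frac1{j+1},\qquad B_j=\frac1{(j+1)(j+2)},\qquad C_0=\frac13,\qquad C_1=\frac1{10}.
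$$

Equation (4.11) becomes

$$
\frac{\beta_\rho}u=66\rho^2+29\rho-\frac{10}3+s\Big(\frac{23}3\rho-\frac56\Big)+\eta_\psi\Big(20\rho-\frac{66}5\rho^2\Big),\tag{5.6}
$$

$$
\frac{\eta_\psi}s=\frac{5(3+s)}{60+14s+60\eta_\psi}.\tag{5.7}
$$

At $s=1$, equation (5.7) is the quadratic $30\eta_\psi^2+37\eta_\psi=10$. Solving it, and then $\beta_\rho=0$, gives

$$
\eta_\psi^*\approx0.228,\qquad g_*\approx1.72,\qquad \rho_+\approx0.089,\qquad \gamma_{\rm L}^*\approx0.31 .
$$

To bound the infrared value, let $0<s\le1$. Dropping $\eta_\psi$ from the denominator of (5.7) gives $\eta_\psi<0.28s$. Reinserting this bound gives $\eta_\psi>0.2s$. Then (5.6) yields

$$
\frac{\beta_\rho}u\Big|_{\rho=0.085}<-0.39+0.27s<0,\qquad \frac{\beta_\rho}u\Big|_{\rho=0.095}>0.01+0.25s>0 .
$$

The bracketing principle confines $\rho^\sharp$ to $[0.085,0.095]$. Hence

$$
\boxed{\ 0.30<\gamma_{\max}<0.33\ }\tag{5.8}
$$

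### 5.3 The complete four-fermion system

Non-minimal torsion couplings, or torsion-squared terms beyond the Holst action, can generate contact interactions other than $J^2$. We therefore add to $\widehat\Gamma_k$ all Lorentz-invariant quartic terms without derivatives, with arbitrary flavor structure.

They are of type $\bar\psi^2\psi^2$, $\psi^4$ or $\bar\psi^4$. Under ${\sf U}(n)$, the first type splits into a singlet, an adjoint and a traceless part.

**Theorem 2.** *In this enlarged space, the fixed point $(\lambda_*,g_*,\rho_+)$ has exactly two relevant directions, with exponents $\theta_\lambda=4$ and $\theta_g>2$. All other exponents are*

$$
\theta_x=-2-u_*\big(18Q_1-3x\rho_+Q_F\big)<-2,\tag{5.9}
$$

*where $x$ is given by the following table whenever the representation occurs.*

| Operator | singlet | adjoint | traceless | $\psi^4,\ \bar\psi^4$ |
|---|---|---|---|---|
| $x$ | $2-2n$ | $2-n$ | $4$ | $12$ |

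*Proof.* Quartic couplings do not enter $\beta_g$, $\beta_\lambda$ or $\eta_\psi$. The stability matrix is thus block triangular.

Every quartic term depends on the gravitational fluctuations only through the factor $\varphi^{-2}$. The argument of section 4.4 therefore applies unchanged. The conformal tadpole and $2\eta_\psi$ together contribute $18uQ_1$ to the logarithmic derivative of each coupling.

By the appendix, fermion loops change an operator $\mathcal O$ by $x\,wI_F\,\mathcal O$. By (4.2), they contribute $-3xu\rho Q_F$. Adding the canonical term $2$ gives the formula in (5.9).

Finally, $x\le12$, $Q_F<Q_1$ and $\rho_+<\bar\rho\le5/14$. Hence $3x\rho_+Q_F<\frac{90}7Q_1<18Q_1$. $\blacksquare$

The ${\sf U}(n)$-invariant subspace already contains a two-dimensional ultraviolet critical surface of this fixed point, so it contains the whole surface. On it, the contact interaction is that of minimally coupled Holst gravity. Its strength is fixed, and in the infrared it is given by $\gamma_{\max}$.

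### 5.4 Gauge dependence and comparison with earlier flows

**(A) The gauge-independent coefficients.** The system (4.11) was derived in one gauge. To see which features depend on that choice, apply the sharp momentum cutoff of [1] to $\widehat\Gamma_k$ at $\lambda=0$. This prescription treats each loop momentum separately, and it replaces $(Q_1,2Q_2,Q_F)$ in (4.2) by $(1,1,1)$.

**Proposition 2.** *With this prescription, in every gauge that involves only the tetrad,*

$$
\beta_\rho=u\big[3(n-1)\rho^2+\alpha\rho-5\big],\tag{5.10}
$$

*and only $\alpha$ can depend on the gauge.*

*Proof.* The $w^2$ term in $\partial_tw$ contains no graviton line. The $Gw$ term and the anomalous dimensions contribute only to $\alpha$. It remains to compute the $G^2$ term, for which we set $w=0$.

A flat tetrad with a constant spinor then solves all field equations. The Hessian at momentum $p\neq0$ therefore annihilates the gauge directions $(\mathsf R_e\epsilon,\mathsf R_\chi\epsilon)$, where $\epsilon$ denotes the gauge parameters. Write

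$$
\delta e=\delta e'+\mathsf R_e\epsilon,\qquad \delta\chi=\delta\chi'+\mathsf R_\chi\epsilon ,
$$

with $\delta e'$ in the gauge of section 2(D). This change of variables is triangular, and its superdeterminant does not depend on the background spinor.

The invariant quadratic action depends only on the primed fields. For a gauge condition $\mathcal F$, the gauge-fixing term depends only on $\mathcal F\delta e'+\mathcal F\mathsf R_e\epsilon$. A shift of $\epsilon$ decouples it from the primed fields. Its determinant and the ghost determinant are independent of the spinor.

The spinor dependence at each $p$ is thus the one computed in (4.8). $\blacksquare$

For $n\ge2$ and any value of $\alpha$, (5.10) has one negative zero and one positive, infrared-attractive zero. The latter gives a finite real $\gamma_{\rm L}$ exactly when $\alpha>8-3n$. For the Standard Model fields this condition is $\alpha>-127$. In our gauge the linear coefficient is positive.

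**(B) Comparison with pure gravity.** The flows $\beta_\gamma\propto\gamma$ of [1,2] have fixed points at $\gamma=0$ and $\gamma=\infty$. They are exchanged by the duality $\gamma\to1/\gamma$, which acts as $\rho\to1-\rho$. By (5.3), fermions remove both fixed points. Towards the infrared, the flow points into the interval $(0,1)$ from both ends.

**(C) Comparison with metric gravity.** In the notation of [9], our interaction is $\lambda_-=-\lambda_+=k^2w/2$ with $n=2N_f$. For the optimized cutoff, (4.8) and (4.10) contribute

$$
-\frac58g^2\Big(1-\frac{\eta_N}8\Big)+\frac{2N_f-1}{8\pi^2}\Big(1-\frac{\eta_\psi}5\Big)\lambda_-^2
$$

to $\partial_t\lambda_-$. Both terms agree with eq. (19) of [9] at $\lambda=0$. The linear terms differ because the parametrizations differ.

**(D) Comparison with perturbation theory.** In our variables, the beta function of [4] for one Majorana fermion reads $\beta_\rho=2u(28\rho-5)$. It has the sign pattern of (4.11) for $n=1$. Its zero lies at $\gamma^2=-5/23$, outside the real Euclidean domain considered there.

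For $n=1$ we have $b=0$, so (5.5) gives $|\rho|\to\infty$ on every trajectory except $\rho^\sharp$. This reproduces the ultraviolet limit $\gamma^2\to1$ of [4]. For $n\ge2$, the fermion loops replace that limit by the alternatives of Theorem 1.

## 6 Conclusions

Evaluating the FRGE on the stationary connection gives a simple flow equation for Einstein–Cartan gravity. It needs none of the three approximations behind the WH-like equation, and it has no projection ambiguity.

With fermions, the flow of the Immirzi parameter is a Riccati equation. Graviton loops induce a contact interaction with the same sign as the one mediated by torsion. Fermion loops and anomalous scaling limit its size. The result is a fixed point at finite real $\gamma_{\rm L}$ with two relevant directions, a unique trajectory on which $\gamma_{\rm L}$ stays real, and the bound (5.4). These conclusions hold for every admissible cutoff.

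The results have the following limitations:

- They concern a single-metric truncation with $\nu\ge8$, without higher-derivative terms or non-gravitational matter couplings.
- The Lorentzian interpretation uses the continuation (2.4) of a Euclidean flow.
- We have not shown that the linear coefficient of $\beta_\rho$ is gauge independent.

The numbers in (5.4) and (5.8) are therefore results of this truncation and gauge. Whether they persist in larger truncations remains open.

## Appendix: Fermion loops

We normalize $\chi$ canonically. The regulated propagator and its angular average are

$$
\mathcal G(p)=-\frac{i\sigma\cdot p}{|p|\sqrt{P_k}},\qquad \mathcal G(p)\otimes\mathcal G(\pm p)\to\mp\frac{\sigma_c\otimes\sigma_c}{4P_k}.
$$

We use the identities

$$
\sigma_c\bar\sigma_b\sigma_c=-2\sigma_b,\qquad \bar\sigma_c\sigma_b\bar\sigma_c=-2\bar\sigma_b,\qquad {\rm tr}\,\bar\sigma_a\sigma_b=2\delta_{ab},\qquad \sigma_c\bar\sigma_a\otimes\sigma_c\bar\sigma_a=4(1-\tau_r\otimes\tau_r).
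$$

Perturb the interaction $-\frac w2J^2$ by a quartic operator $\mathcal O$. To first order in $\mathcal O$, the one-loop correction is $\delta\mathcal O=\frac w2\langle J^2\mathcal O\rangle$, with two legs of $\mathcal O$ contracted. There are two types of contraction.

**(A) The legs are contracted with different currents.** Each leg $\chi$ becomes $\mathcal G\bar\sigma_a\chi$, and each leg $\bar\chi$ becomes $\bar\chi\bar\sigma_a\mathcal G$.

- A pair $\chi\chi$ or $\bar\chi\bar\chi$ carries opposite momenta and acquires the factor $wI_F(1-\tau_r\otimes\tau_r)$. This equals $4wI_F$ on a spin singlet and zero on a triplet.
- A pair $\bar\chi\bar\sigma_b\chi$ acquires the factor $-wI_F$, because $-\frac14\bar\sigma_a\sigma_c\bar\sigma_b\sigma_c\bar\sigma_a=-\bar\sigma_b$.

**(B) The legs are contracted with the same current.** This requires a pair $\bar\chi_i\bar\sigma_b\chi^j$. The closed loop replaces it by

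$$
-w\,\delta_i^j\,J_a\int_p{\rm tr}(\bar\sigma_a\mathcal G\bar\sigma_b\mathcal G)=-wI_F\,\delta_i^j\,J_b .
$$

**(C) Operators of type $\bar\chi^2\chi^2$.** Write

$$
\mathcal O=\Xi^{ik}_{jl}\,(\bar\chi_i\bar\sigma_a\chi^j)(\bar\chi_k\bar\sigma_a\chi^l).
$$

By the Fierz identity, $\Xi$ is symmetric in each pair of indices, and both like pairs of spinors are spin singlets.

The two like pairs and the four unlike pairs in (A) give $(8-4)\,wI_F\,\mathcal O$. The four unlike pairs in (B) give

$$
-4wI_F\;\Xi^{ik}_{il}\;J_a\,(\bar\chi_k\bar\sigma_a\chi^l).
$$

For traceless $\Xi$ the second contribution vanishes, so $x=4$.

For $\Xi^{ik}_{jl}=\delta^{(i}_{(j}N^{k)}_{l)}$, symmetrized with unit weight, we have

$$
\mathcal O=J_a\,(\bar\chi N\bar\sigma_a\chi),\qquad 4\,\Xi^{ik}_{il}=(n+2)N^k_l+\delta^k_l\,{\rm tr}N .
$$

Traceless $N$ gives $x=4-(n+2)=2-n$. The choice $N=1$ gives $x=4-(2n+2)=2-2n$.

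The term of order $w^2$ is one half of its own linearization in the singlet direction. Therefore $\delta w=\frac12(2-2n)w^2I_F$, which is (4.10).

**(D) Operators of type $\chi^4$ and $\bar\chi^4$.** Only contractions of type (A) occur. The four spins add to zero, so

$$
x=\sum_{m<m'}(1-\vec\tau_m\cdot\vec\tau_{m'})=6-\tfrac12(0-12)=12 .
$$
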